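\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fac}{F}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\order}[1]{\mathrm{O}(#1)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}

\title{Computing the Face Lattice of a Polytope\\ One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that the Hasse diagram of the face lattice of a polytope with $n$
  vertices and $m$ facets can be built from the vertex-facet incidences in
  time $\order{\min\{n,m\}\cdot\eta}$, where $\eta$ is the number of arcs of
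  the diagram. If there are $\varphi$ faces, this is at most
  $\order{\min\{n,m\}^2\cdot\varphi}$, so the larger of $n$ and $m$ does not
  enter the time per face. This improves the bound
  $\order{\min\{n,m\}\cdot\alpha\cdot\varphi}$ of Kaibel and Pfetsch, where
  $\alpha$ counts the incidences, and the bound
  $\order{n\cdot m\cdot\varphi}$ of Nourine and Raynaud. A variant runs in
  time $\order{\alpha^{2/3}\cdot(\alpha+\eta)}$, which is subquadratic in the
  size of input and output for all polytopes. We also discuss polytopes of
  fixed dimension and the lattices of arbitrary $0/1$-matrices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a convex polytope of dimension $d\ge2$ with $n$ vertices, $m$
facets, and $\alpha$ vertex-facet incidences. We regard faces as sets of
vertices, and we count $\varnothing$ and $P$ among them. The \emph{Hasse
diagram} $\cL$ of the face lattice has a node for every face and an arc
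$(H,G)$ whenever $H$ is a facet of $G$. Let $\varphi$ be its number of nodes
and $\eta$ its number of arcs. Then
\[
  \max\{n,m\}\le\varphi-1\le\eta\le\min\{n,m\}\cdot\varphi
  \quad\text{and}\quad
  d\cdot\max\{n,m\}\le\alpha\le n\cdot m .
\]
The \emph{combinatorial face lattice enumeration problem} asks for $\cL$ when
only the incidences are known. Its input has size $\alpha$ and its output has
size $\Theta(\eta)$.

Fukuda and Rosta~\cite{FR94} solved the problem in
$\order{\min\{n,m\}\cdot d\cdot\varphi^2}$ steps. Kaibel and
Pfetsch~\cite{KP02} reduced this to
$\order{\min\{n,m\}\cdot\alpha\cdot\varphi}$. The more recent face iterator of
Kliem and Stump~\cite{KS22} needs little memory and is very fast in practice,
but it has the same theoretical running time.

Better bounds follow from work on the lattice of all intersections of a family
of sets, also known as a concept lattice. The algorithm of Nourine and
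Raynaud~\cite{NR99} builds its Hasse diagram in $\order{n\cdot m\cdot\varphi}$
steps, and Farach-Colton and Huang~\cite{FH08} obtain delay $\order{n\cdot m}$.
Choi~\cite{Cho06} bounds the time for a face by the number of incidences of
its vertices, which gives $\order{\alpha\cdot\varphi}$ in total. If every
vertex and every facet has at most $\Delta$ incidences, the faces alone can be
listed with delay $\order{\Delta^2}$ by a method of Makino and Uno~\cite{MU04}.
For general polytopes, all these worst-case bounds are of order at least
$\max\{n,m\}\cdot\varphi$. Since $\max\{n,m\}$ may be of the same order as
$\varphi$, none of them is subquadratic in the size of input and output.

Our main result, Theorem~\ref{thm:main}, is an algorithm with running time
\[
  \order{\min\{n,m\}\cdot\eta}\subseteq\order{\min\{n,m\}^2\cdot\varphi}.
\]
Thus the factor $\alpha$ in the bound of Kaibel and Pfetsch is replaced by the
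average out-degree $\eta/\varphi\le\min\{n,m\}$ of $\cL$. For example, the
polytope of doubly stochastic $k\times k$-matrices ($k\ge3$) has $k^2$ facets
and $k!$ vertices. We spend $\order{k^4}$ steps per face, where the bounds
above allow at least $k!$.

For sparse incidences, Theorem~\ref{thm:sparse} gives the bound
$\order{\alpha^{2/3}\cdot(\alpha+\eta)}$. Hence the problem can always be
solved in time $\order{N^{5/3}}$, where $N=\alpha+\eta$. To our knowledge, no
subquadratic bound was known. The first of our bounds is below
$\alpha\cdot\varphi$ when $\eta/\varphi<\alpha/\min\{n,m\}$, and the second
when $N/\varphi<\alpha^{1/3}$. We do not claim that one of these conditions
always holds, but the algorithms can be run side by side with Choi's.

Adding one column of the incidence matrix at a time is a standard scheme for
concept lattices; see Godin, Missaoui, and Alaoui~\cite{GMA95}, Nourine and
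Raynaud~\cite{NR99}, and Valtchev and Missaoui~\cite{VM01}. The last of these
papers is closest to ours, since it classifies the old nodes in a top-down
pass through the Hasse diagram. These methods operate on a set of rows at
every node. Our contribution is to carry out such a pass in constant time per
arc, with a table of joins in place of these sets. We also borrow three known
devices. The counting test for arcs is from~\cite{NR99}. Filling a
multiplication table by associativity is the idea of Froidure and
Pin~\cite{FP97}. The split into high and low degrees behind
Theorem~\ref{thm:sparse} is familiar from Alon, Yuster, and
Zwick~\cite{AYZ97}.

Section~\ref{subsec:outline} outlines the algorithm.
Sections~\ref{subsec:joins}, \ref{subsec:nodes}, and~\ref{subsec:arcs} treat
the three parts of one round, and Section~\ref{subsec:analysis} contains the
analysis. We then turn to sparse incidences (Section~\ref{subsec:sparse}),
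fixed dimension (Section~\ref{subsec:fixed}), and other lattices
(Section~\ref{subsec:other}). Each lemma records what is proved in the text
preceding it.

The facts about polytopes that we use can be found in Ziegler~\cite{Zie95}.
All algorithms are deterministic. They run on a random access machine whose
words hold a counter or a pointer, and memory is measured in words. We do not
pack sets into words.

\section{The Algorithm}
\label{sec:algo}

In this section, $A$ is an arbitrary $0/1$-matrix with $m\ge1$ rows and with
column set $V=\{1,\dots,n\}$. We identify a row $f$ with the set of columns in
which it has a one. For $S\subseteq V$, let $\cl(S)$ be the intersection of
all rows containing $S$, or $V$ if there is no such row. Let $\cF$ be the
family of \emph{closed} sets, i.e., of those with $\cl(S)=S$. Every row is
closed. For $X\in\cF$ and $v\in V$ we write
\[
  X\vee v:=\cl(X\cup\{v\}).
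\]

In a family of sets, $Y$ \emph{covers} $X$ if $X\subsetneq Y$ and no member
lies strictly between them. These pairs $(X,Y)$ are the arcs of the Hasse
diagram of the family. We denote the Hasse diagram of $\cF$ by $\cL$, with
$\varphi$ nodes and $\eta$ arcs. Every node except $V$ has an out-arc, so
$\varphi\le\eta+1$. If the rows are the facets of $P$, then $\cF$ is the face
lattice and the notation agrees with that of the introduction.

\subsection{Outline of the Algorithm}
\label{subsec:outline}

For $0\le i\le n$ let $V_i:=\{1,\dots,i\}$ and
\[
  \cF_i:=\{\cl(S): S\subseteq V_i\},
\]
and let $\cL_i$ be the Hasse diagram of $\cF_i$. Then
$\cF_0\subseteq\cF_1\subseteq\dots\subseteq\cF_n=\cF$. The family $\cF_i$ has
the largest member $\cl(V_i)$, and it contains $X\vee v$ whenever $X\in\cF_i$
and $v\in V_i$.

For $G\in\cF$ put $\pi_i(G):=\cl(G\cap V_i)$. We have
$G\cap V_i\subseteq\pi_i(G)\subseteq G$. Moreover, if $S\subseteq V_i$ and
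$\cl(S)\subseteq G$, then $S\subseteq G\cap V_i$. This shows that
\begin{equation}
  \label{eq:pi}
  \pi_i(G)\text{ is the largest member of $\cF_i$ inside $G$, and }
  \pi_i(G)\cap V_i=G\cap V_i .
\end{equation}
In particular, $X\in\cF_i$ is determined by $X\cap V_i$. Hence the
\emph{weight} $w_i(X):=\card{X\cap V_i}$ increases strictly along inclusions
in $\cF_i$.

The algorithm passes through \emph{stages} $0,1,\dots,n$. Stage~$i$ consists
of the following data.
\begin{itemize}
\item For each $X\in\cF_i$ there is a node that stores $w_i(X)$ and an array
  of pointers to the nodes $X\vee v$, $v\in V_i$. These arrays form the
  \emph{join table}.
\item Each node has a list of its out-arcs in $\cL_i$. An arc $(X,Y)$ carries
  a \emph{label} $v\in V_i$ with $Y=X\vee v$.
\item Each row $f$ has a pointer to the node $\pi_i(f)$.
\end{itemize}
A node represents the same closed set at all later stages, so an entry of the
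join table never changes. The set itself is not stored. However, for
$v\in V_i$ we can test $v\in X$ in constant time, by checking whether
$X\vee v=X$.

Each round will traverse the current diagram, so we need to bound its size.
This is not immediate, because an arc of $\cL_i$ need not be an arc of $\cL$.
Given an arc $(X,Y)$ of $\cL_i$, choose an arc $(H,Y)$ of $\cL$ with
$X\subseteq H$. By~\eqref{eq:pi} we have
$X\subseteq\pi_i(H)\subseteq H\subsetneq Y$, and therefore $\pi_i(H)=X$. Thus
$(X,Y)$ can be recovered from $(H,Y)$.

\begin{lemma}
  \label{lem:size}
  There is an injection $(X,Y)\mapsto(H,Y)$, with $X\subseteq H$, from the
  arcs of $\cL_i$ to the arcs of $\cL$. In particular, $\cL_i$ has at most
  $\eta$ arcs.
\end{lemma}

\subsection{Computing Joins}
\label{subsec:joins}

Suppose that stage $i<n$ has been reached, and let $a:=i+1$. The set $X\vee a$
may not have a node yet. We therefore first compute
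\[
  c(X):=\pi_i(X\vee a)\qquad\text{for all }X\in\cF_i ,
\]
and we decide whether $a\in X$. The map $c$ preserves inclusion. From
$X\subseteq c(X)\subseteq X\vee a$ we obtain
\begin{equation}
  \label{eq:c}
  c(X)\vee a=X\vee a
  \qquad\text{and}\qquad
  c(c(X))=c(X).
\end{equation}

In $\order{m}$ steps, we mark the nodes $\pi_i(f)$ for the rows $f$ with
$a\in f$, and we put a second kind of mark on those for the rows with
$a\notin f$. We then visit the nodes in reverse topological order. Let $X$ be
the current node and let $Y_1,\dots,Y_r$ be its covers in $\cF_i$, which have
already been visited. By~\eqref{eq:pi},
\begin{equation}
  \label{eq:rows}
  \text{a row $f$ contains $X$ if and only if $\pi_i(f)=X$ or $f$ contains
  some $Y_k$.}
\end{equation}
Now $a\notin X$ means that some row contains $X$ but not $a$.
By~\eqref{eq:rows}, this happens if and only if $X=\pi_i(f)$ for a row $f$
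with $a\notin f$, or $a\notin Y_k$ for some $k$. This decides whether
$a\in X$.

To find $c(X)$, we first deal with two easy cases. If $r=0$, then $X$ is the
largest member of $\cF_i$, and $c(X)=X$. If $X=\pi_i(f)$ for a row $f$ with
$a\in f$, then $X\vee a\subseteq f$. Hence $c(X)\subseteq\pi_i(f)$, and again
$c(X)=X$.

In the remaining case, \eqref{eq:rows} shows that a row contains $X\cup\{a\}$
if and only if it contains $Y_k\cup\{a\}$ for some $k$. Thus
$X\vee a=\bigcap_k(Y_k\vee a)$, and~\eqref{eq:pi} yields
\begin{equation}
  \label{eq:meet}
  c(X)\cap V_i=\bigcap_{k=1}^r c(Y_k)\cap V_i .
\end{equation}
It suffices to evaluate this intersection at a single element. Choose $j$ such
that $c(Y_j)$ has minimum weight, and let $v$ be the label of the arc
$(X,Y_j)$. We claim that
\begin{equation}
  \label{eq:rule}
  c(X)=
  \begin{cases}
    c(Y_j) & \text{if $v\in c(Y_k)$ for all $k=1,\dots,r$,}\\
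    X      & \text{otherwise.}
  \end{cases}
\end{equation}

Suppose that $v\in c(Y_k)$ for all $k$. Then $v\in c(X)$ by~\eqref{eq:meet},
so $Y_j=X\vee v\subseteq c(X)$. Applying $c$ gives
$c(Y_j)\subseteq c(X)\subseteq c(Y_j)$, as claimed.

For the second line of~\eqref{eq:rule}, we show that $c(X)\neq X$ forces the
first case. If $c(X)\ne X$, then $c(X)$ contains some cover $Y_l$, and
applying $c$ gives $c(Y_l)=c(X)\subseteq c(Y_j)$. Since $c(Y_j)$ has minimum
weight, this inclusion is an equality. Hence
$v\in Y_j\subseteq c(Y_j)=c(X)\subseteq c(Y_k)$ for all $k$.

Rule~\eqref{eq:rule} requires $r$ membership tests in the join table, so we
spend $\order{1+r}$ steps on $X$. Lemma~\ref{lem:size} bounds the total.

\begin{lemma}
  \label{lem:joins}
  Given stage $i$, one can compute $c(X)$ and decide whether $a\in X$, for all
  $X\in\cF_i$, in $\order{m+\eta}$ steps altogether.
\end{lemma}

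\subsection{Creating Nodes}
\label{subsec:nodes}

Call the members of $\cF_i$ \emph{old} and those of $\cF_{i+1}\setminus\cF_i$
\emph{new}. An old set $X$ \emph{splits} if $c(X)=X$ and $a\notin X$.

Let $G$ be new and $X:=\pi_i(G)$. Since $G=\cl(G\cap V_{i+1})$ differs from
$X$, we have $a\in G$, $G=X\vee a$, and $a\notin X$. Moreover,
$c(X)=\pi_i(G)=X$, so $X$ splits. Conversely, if $X$ splits, then
$G:=X\vee a$ belongs to $\cF_{i+1}$ and satisfies $\pi_i(G)=X\neq G$. So $G$ is
new. Hence $X\mapsto X\vee a$ is a bijection from the splitting sets to the
new sets, with inverse $\pi_i$. We create one node for every splitting set,
and no search for duplicates is needed.

Next we fill in the entries $X\vee a$ for the old sets $X$. By~\eqref{eq:c},
either $c(X)$ contains $a$, and then $X\vee a=c(X)$, or $c(X)$ splits, and
then $X\vee a$ is the node just created for $c(X)$. Afterwards, the array of a
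new node $G=X\vee a$ is given by
\[
  G\vee a=G
  \qquad\text{and}\qquad
  G\vee v=(X\vee v)\vee a\quad\text{for }v\in V_i ,
\]
with two table lookups per entry. The weight of this node is
$w_{i+1}(G)=w_i(X)+1$. The weight of an old node grows by one if it contains
$a$, and is unchanged otherwise. Finally, $\pi_{i+1}(f)$ equals
$\pi_i(f)\vee a$ if $a\in f$, and $\pi_i(f)$ otherwise.

\begin{lemma}
  \label{lem:nodes}
  The new sets are the sets $X\vee a$ for splitting $X$, and these are
  distinct. Given the information of Lemma~\ref{lem:joins}, all of stage $i+1$
  except the arcs can be computed in $\order{m+\varphi}$ steps plus
  $\order{i+1}$ steps per new node.
\end{lemma}

\subsection{Updating Arcs}
\label{subsec:arcs}

Let $X$ be an old set that does not split, and let $G\supseteq X$ be new. The
old set $\pi_i(G)$ contains $X$ by~\eqref{eq:pi}. It splits, so it differs
from $X$, and we have $X\subsetneq\pi_i(G)\subsetneq G$. Consequently, no new
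set covers $X$. Furthermore, if a new set lies strictly between $X$ and an old
set $Y$, then so does an old set. Therefore $X$ has the same out-arcs in
$\cL_{i+1}$ as in $\cL_i$, and their labels remain valid.

For the splitting sets and the new sets, we compute the out-arcs afresh from
the join table. Let $X\subsetneq Y$ be members of $\cF_{i+1}$. Every
$v\in V_{i+1}$ with $X\vee v=Y$ lies in $(Y\setminus X)\cap V_{i+1}$. If some
$v$ in this set has $X\vee v\neq Y$, then $X\vee v$ lies strictly between $X$
and $Y$. Conversely, if $Z\in\cF_{i+1}$ lies strictly between them, then
$(Z\setminus X)\cap V_{i+1}$ is nonempty, and each of its elements $v$ has
$X\vee v\subseteq Z$. Thus $Y$ covers $X$ if and only if
\[
  \card{\{v\in V_{i+1}: X\vee v=Y\}}=w_{i+1}(Y)-w_{i+1}(X).
\]
The right-hand side is positive, so every cover occurs in the array of $X$. We
keep a counter at each node and scan the array of $X$ three times: to count,
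to collect the covers with one label each, and to reset the counters.

\begin{lemma}
  \label{lem:arcs}
  An old set that does not split keeps its out-arcs. The labeled out-arcs of
  any node of $\cL_{i+1}$ can be computed from the join table and the weights
  in $\order{i+1}$ steps.
\end{lemma}

\subsection{The Analysis}
\label{subsec:analysis}

Algorithm~\ref{algo:main} puts the three parts together.

\begin{algorithm}[ht]
\caption{Building the Hasse diagram column by column}
\label{algo:main}
\begin{algorithmic}[1]
  \STATE \textbf{Input:} a $0/1$-matrix $A$ with $m$ rows and $n$ columns
  \STATE \textbf{Output:} the Hasse diagram $\cL$ and the join table of $\cF$
  \STATE create a node of weight $0$ for $\cl(\varnothing)$, and let all rows
    point to it
  \FOR{$a=1,\dots,n$}
    \STATE\label{line:c} for all nodes $X$, from the top down, compute $c(X)$
      and test $a\in X$
    \STATE\label{line:new} create a node $X\vee a$ for every $X$ that splits
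    \STATE\label{line:table} extend the join table, and update weights and row
      pointers
    \FOR{each $X$ that splits}
      \STATE\label{line:arcs} compute the out-arcs of $X$ and of $X\vee a$
        from the join table
    \ENDFOR
  \ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proposition}
  \label{prop:main}
  Let $1\le k\le n$. Stopped after $k$ rounds, Algorithm~\ref{algo:main}
  computes stage $k$ in $\order{k\cdot(m+\eta)}$ steps. It reads only the
  first $k$ columns of $A$ and uses $\order{k\cdot\varphi+m}$ words besides
  the input.
\end{proposition}

\begin{proof}
  The initialization produces stage $0$. By Lemmas~\ref{lem:joins},
  \ref{lem:nodes}, and~\ref{lem:arcs}, each round turns one stage into the
  next. Every node receives an array of length $k$ when it is created.

  Step~\ref{line:c} takes $\order{m+\eta}$ time per round.
  Steps~\ref{line:new}, \ref{line:table}, and~\ref{line:arcs} take
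  $\order{m+\varphi}$ time per round plus $\order{k}$ time per new node. Nodes
  are never deleted and represent distinct closed sets, so at most $\varphi$
  of them are created in the whole run. Since $\varphi\le\eta+1$, the time
  bound follows. The out-arcs of a node have distinct labels, so there are at
  most $k$ of them. This gives the bound on the memory.
\end{proof}

For a polytope we have $m\le\eta$, so the complete run takes
$\order{n\cdot\eta}$ steps. This includes the time to write down $A$ if the
incidences are given as lists. The transposed matrix belongs to the polar
polytope, whose Hasse diagram is $\cL$ with all arcs reversed. We use whichever
of the two matrices has fewer columns.

\begin{theorem}
  \label{thm:main}
  Let $P$ be a polytope with $n$ vertices, $m$ facets, and $\varphi$ faces,
  whose face lattice has a Hasse diagram with $\eta$ arcs. This diagram can be
  computed from the vertex-facet incidences of $P$ in time
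  \[
    \order{\min\{n,m\}\cdot\eta}\subseteq\order{\min\{n,m\}^2\cdot\varphi},
  \]
  using $\order{\min\{n,m\}\cdot\varphi}$ words of memory.
\end{theorem}

Within the same time, each node can be labeled with its dimension and with its
set of vertices (if $n\le m$) or of facets (if $m<n$). These sets are read off
the join table. The table has a price: the algorithm of~\cite{KP02} needs only
$\order{\min\{n,m\}\cdot\varphi}$ \emph{bits} apart from the output, which is
less by a factor of $\log\varphi$.

\section{Extensions}
\label{sec:ext}

\subsection{Sparse Incidences}
\label{subsec:sparse}

If both $n$ and $m$ are close to $\eta$, the bound of Theorem~\ref{thm:main}
is still quadratic. We now apply Algorithm~\ref{algo:main} to many narrow
submatrices and merge the results. The incidences of $P$ are given as lists,
which we sort in $\order{\alpha}$ steps. We write $\Fac(X)$ for the set of
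facets containing a face $X$.

Let $\Delta:=\lceil\alpha^{1/3}\rceil$. A vertex or facet is \emph{heavy} if
it has more than $\Delta$ incidences, and \emph{light} otherwise. Let $U$ be
the set of heavy vertices and $W$ the set of heavy facets. Both have at most
$\alpha/\Delta\le\Delta^2$ elements. We can therefore write down the columns
in $U$ and the rows in $W$ in $\order{\alpha+\Delta^2\cdot\eta}$ steps. For
every face $X$,
\begin{equation}
  \label{eq:heavy}
  \card{\Fac(X)}>\Delta\ \Rightarrow\ X\subseteq U,
  \qquad
  \card{X}>\Delta\ \Rightarrow\ \Fac(X)\subseteq W .
\end{equation}

\paragraph{Two global runs.}
Number the heavy vertices first and stop Algorithm~\ref{algo:main} after
$\card{U}$ rounds. This gives the Hasse diagram and the join table of
$\cJ:=\{\cl(S):S\subseteq U\}$. For a face $X$, let $X^-:=\cl(X\cap U)$ be the
largest member of $\cJ$ inside $X$. The run also provides $f^-$ for every
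facet $f$.

Dually, a run on the transposed matrix gives the Hasse diagram of the family
$\cD$ of all intersections of heavy facets (including $P$), with a table of
the intersections $X\cap f$ for $X\in\cD$ and $f\in W$. Let $X^+$ be the
smallest member of $\cD$ containing the face $X$; it is the intersection of
the facets in $\Fac(X)\cap W$. By Proposition~\ref{prop:main}, the two runs
take $\order{\Delta^2\cdot\eta}$ steps.

\paragraph{Local runs.}
Let $f$ be a light facet with at least one light vertex. Let $\cF^f$ be the
family of faces of $f$ that contain a light vertex, and let $\eta_f$ be the
number of arcs of $\cL$ between its members. Every face of $f$ above a member
of $\cF^f$ is again a member. Hence these arcs form the Hasse diagram of
$\cF^f$, and $\card{\cF^f}\le\eta_f+1$.

We form a matrix $A_f$ whose columns are the vertices of $f$, with the light
ones first. Its rows are the sets $g\cap f$, where $g$ runs through the facets
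containing a light vertex of $f$, and one empty row. There are at most
$\card{f}\cdot\Delta+1$ rows. Using the lists of the light vertices and the
stored heavy columns, we can write down $A_f$ in
$\order{\card{f}\cdot\Delta^2}$ steps. If $S\subseteq f$ contains a light
vertex, then every facet containing $S$ contributes a row, so $S$ has the same
closure in $A_f$ as in $P$. Thus $\cF^f$ is the family of closed sets of $A_f$
that contain a light vertex.

We run Algorithm~\ref{algo:main} on $A_f$ with one change. After the last
light column, every node except $\varnothing$ belongs to $\cF^f$. At that
point we delete the node $\varnothing$ and the rows pointing to it, which
contain no light vertex. This does not affect the remaining computation on
$\cF^f$, for two reasons. First, the rules of
Sections~\ref{subsec:joins}--\ref{subsec:arcs} for a node $X$ refer only to
nodes and rows that contain $X$. Second, from now on a new set $X\vee a$ has
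the same light vertices as the splitting set $X$, by~\eqref{eq:pi}. So the run
ends with the Hasse diagram and the join table of $\cF^f$.

The injection of Lemma~\ref{lem:size} maps arcs between members of $\cF^f$ to
arcs between members of $\cF^f$. The node $\varnothing$ has at most $\card{f}$
out-arcs. Hence every stage has at most $\eta_f+\card{f}$ arcs, and as in
Proposition~\ref{prop:main} the run takes
\[
  \order{\card{f}\cdot(\card{f}\cdot\Delta+\eta_f)}
  \subseteq\order{\card{f}\cdot\Delta^2+\Delta\cdot\eta_f}
\]
steps. We have $\sum_f\card{f}\le\alpha$. Moreover,
$\sum_f\eta_f\le\Delta\cdot\eta$, because a face with a light vertex lies in
at most $\Delta$ facets.

\begin{lemma}
  \label{lem:local}
  The Hasse diagrams and join tables of all families $\cF^f$ can be computed
  in $\order{\Delta^2\cdot(\alpha+\eta)}$ steps. Together, the diagrams have
  $\order{\Delta\cdot\eta}$ nodes and arcs.
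\end{lemma}

\paragraph{Identifying nodes.}
A face outside $\cJ$ contains a light vertex, and a face outside $\cD$ lies in
a light facet. Hence every face occurs in at least one run. To recognize
repetitions, we give each face $X$ a \emph{name}. It is the sorted list of its
vertices if $\card{X}\le\Delta$, and otherwise the sorted list $\Fac(X)$,
together with a flag that tells the two cases apart. A name determines its
face, and by~\eqref{eq:heavy} it has length $\order{\Delta^2}$.

Two preparations are needed for the nodes $X$ of the global runs. First, we
compute $X\cap U$ and $\Fac(X)\cap W$. For $X\in\cJ$, the former set is read
off the join table. The latter is $W$ if $X=\varnothing$. Otherwise, take an
arc $(X',X)$ with label $u$ and use $\Fac(X)=\Fac(X')\cap\Fac(\{u\})$. The
nodes of $\cD$ are treated dually. This costs $\order{\Delta^2}$ steps per
node. From these two sets we find the nodes $X^-$ and $X^+$ by
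$\order{\Delta^2}$ table lookups, starting at $\varnothing$ and at $P$,
respectively.

Second, for each $X\in\cJ$ we either list $\Fac(X)$ or establish that it has
more than $\Delta$ elements. By~\eqref{eq:rows}, $\Fac(X)$ consists of the
facets $f$ with $f^-=X$ and of the sets $\Fac(Y)$ for the covers $Y$ of $X$ in
$\cJ$. We merge these from the top down, abandoning a list as soon as its
length exceeds $\Delta$. This takes $\order{\Delta}$ steps per arc and per
facet. Dually, for each $X\in\cD$ we either list its vertices or establish
that $\card{X}>\Delta$.

By~\eqref{eq:heavy}, we now know the names of all nodes of $\cD$. For
$X\in\cJ$ there are three cases.
\begin{enumerate}
\item If $\card{\Fac(X)}>\Delta$, then $X=X\cap U$ is known. If in addition
  $\card{X}>\Delta$, then $\Fac(X)=\Fac(X)\cap W$ is known too.
\item If $\card{\Fac(X)}\le\Delta$ and $\Fac(X)\subseteq W$, then $X=X^+$, and
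  we copy the name from $\cD$.
\item Otherwise, $\Fac(X)$ has at most $\Delta$ elements and contains a light
  facet. We obtain $X$ by intersecting this facet with the others. Each
  intersection takes $\order{\Delta}$ steps, using the sorted list of a light
  facet or the stored row of a heavy one.
\end{enumerate}
The name of a node of a local run is read off its join table in
$\order{\Delta}$ steps. So all names together have length
$\order{\Delta^2\cdot\eta}$. Their entries are at most $\max\{n,m\}$, and they
can be sorted lexicographically within the same time
\cite[Sect.~3.2]{AHU74}. We merge nodes with equal names.

It remains to find $X^-$ and $X^+$ for the faces $X$ that occur only in local
runs. We do this once per face. The set $X\cap U$ is part of the name. To
obtain $\Fac(X)\cap W$, we test each heavy facet through one light vertex of
$X$ against the vertices of $X$. These are at most $\Delta^2$ tests, and table
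lookups then give $X^-$ and $X^+$.

\begin{lemma}
  \label{lem:names}
  In $\order{\Delta^2\cdot\eta}$ further steps, the nodes of all runs can be
  merged into one node per face $X$, with pointers to $X^-$ and $X^+$.
\end{lemma}

\begin{theorem}
  \label{thm:sparse}
  Let $P$ be a polytope given by the list of its $\alpha$ vertex-facet
  incidences, and let the Hasse diagram of its face lattice have $\eta$ arcs.
  This diagram can be computed in time
  $\order{\alpha^{2/3}\cdot(\alpha+\eta)}$.
\end{theorem}

\begin{proof}
  Perform all runs and merge their nodes. Let the \emph{candidates} be the
  arcs found in the runs, the pairs $(X^-,X)$ with $X^-\ne X$, and the pairs
  $(X,X^+)$ with $X^+\neq X$. There are $\order{\Delta\cdot\eta}$ candidates,
  and each of them is a strict inclusion of faces.

  We claim that every arc $(H,G)$ of $\cL$ is a candidate. If $H\in\cJ$, then
  $H\subseteq G^-\subseteq G$. So either $G^-=H$, or $G\in\cJ$ and $(H,G)$ is
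  an arc of the Hasse diagram of $\cJ$. The case $G\in\cD$ is dual. If
  $H\notin\cJ$ and $G\notin\cD$, then $H$ contains a light vertex and $G$ lies
  in a light facet $f$. Hence $(H,G)$ is found in the local run for $f$.

  It follows that a longest path of candidates from $\varnothing$ to a face
  $X$ has length $\dim X+1$. Thus one pass in topological order yields all
  dimensions. We keep the candidates whose ends differ in dimension by one and
  remove duplicates by radix sort. What remains is $\cL$. By
  Lemmas~\ref{lem:local} and~\ref{lem:names}, the total time is
  $\order{\Delta^2\cdot(\alpha+\eta)}$.
\end{proof}

\subsection{Polytopes of Fixed Dimension}
\label{subsec:fixed}

For fixed $d$, the estimate $\eta\le n\cdot\varphi$ can be sharpened. We use
McMullen's Upper Bound Theorem in the following form: for fixed $k$, a
$k$-polytope with at most $t$ vertices has $\order{t^{\lfloor k/2\rfloor}}$
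facets \cite[Sect.~8.4]{Zie95}. Let $q:=\lfloor d/2\rfloor$ and $s:=n^{1/q}$.

A face of dimension at least $d-2$ has at most two covers. So at most
$2\varphi$ arcs $(H,G)$ have $\dim G\ge d-1$. For a fixed $H$, the sets
$G\setminus H$ belonging to its covers $G$ are pairwise disjoint. So at most
$\varphi\cdot n/s$ arcs have $\card{G\setminus H}>s$.

Now fix a face $G$ with $\dim G\le d-2$ that has facets $H$ with
$\card{G\setminus H}\le s$, and let $K$ be the intersection of all these
facets. Already $d$ or fewer of them have intersection $K$, since each proper
decrease lowers the dimension. Hence $\card{G\setminus K}\le d\cdot s$. The
interval $[K,G]$ is the face lattice of a polytope of dimension at most $d-2$.
This polytope has at most $d\cdot s$ vertices, again by disjointness, and the
faces $H$ in question are among its facets. So there are $\order{s^{q-1}}$ of
them. Since $s^{q-1}=n/s=n^{1-1/q}$, we obtain
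$\eta=\order{n^{1-1/q}\cdot\varphi}$. By polarity, the same holds with $m$ in
place of $n$.

For $d\le3$ this gives $\eta=\order{\varphi}$, and $\alpha$ is twice the
number of edges. For $d=4$ we argue directly. Let $f_2$ be the number of
$2$-faces. Each of them lies in two facets, and a $3$-polytope with $t$ facets
has at most $2t$ vertices and $3t$ edges. Hence $\alpha\le4f_2$, and there are
at most $6f_2$ incidences of edges with facets. The interval above an edge is
the face lattice of a polygon, so there are equally many arcs from edges to
$2$-faces. Every other arc enters a node of in-degree at most two or leaves a
node of out-degree at most two. Thus $\alpha+\eta=\order{\varphi}$ for
$d\le4$. Theorems~\ref{thm:main} and~\ref{thm:sparse} now give the following.

\begin{corollary}
  For fixed $d\ge2$, the Hasse diagram of the face lattice of a $d$-polytope
  can be computed from the vertex-facet incidences in time
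  $\order{\min\{n,m\}^{2-1/\lfloor d/2\rfloor}\cdot\varphi}$. For $d\le4$, it
  can be computed in time $\order{\min\{n,m,\alpha^{2/3}\}\cdot\varphi}$.
\end{corollary}

We do not know whether $\order{\min\{n,m\}\cdot\varphi}$ steps suffice in
higher dimensions. By Theorem~\ref{thm:main}, they do for every class of
polytopes with $\eta=\order{\varphi}$.

\subsection{Other Lattices}
\label{subsec:other}

Proposition~\ref{prop:main} makes no use of convexity, and transposing a
$0/1$-matrix reverses the order of its lattice of closed sets. Hence the
concept lattice of any $m\times n$-matrix can be built, together with its
$\eta$ arcs, in time $\order{n\cdot m+\min\{n,m\}\cdot\eta}$. This covers
every finite atomic and coatomic lattice that is given by the incidences of
its atoms and coatoms.

By passing to complements, we can also list all unions of $m$ distinct subsets
of an $n$-element set. If there are $\varphi$ unions, then $m\le\varphi$ and
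$\eta\le n\cdot\varphi$, so the average time per union is $\order{n^2}$.
Strozecki \cite[Open Problem~5.2]{Str23} asks for an average delay of
$\mathrm{o}(m)$ for this task. Our bound achieves this whenever $m$ grows
faster than $n^2$, though with memory proportional to the output. An average
of $\order{n}$ is stated in one version of the earlier preprint~\cite{CS18}.
That statement does not concern the arcs of the lattice, and in view of the
later open problem we have not relied on it.

\begin{thebibliography}{99}

\bibitem{AHU74}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman,
\emph{The Design and Analysis of Computer Algorithms}, Addison-Wesley, 1974.

\bibitem{AYZ97}
N.~Alon, R.~Yuster, and U.~Zwick, Finding and counting given length cycles,
\emph{Algorithmica} 17 (1997), 209--223.

\bibitem{CS18}
F.~Capelli and Y.~Strozecki, Enumerating models of DNF faster: breaking the
dependency on the formula size, arXiv:1810.04006.

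\bibitem{Cho06}
V.~Choi, Faster algorithms for constructing a concept (Galois) lattice,
arXiv:cs/0602069, 2006.

\bibitem{FH08}
M.~Farach-Colton and Y.~Huang, A linear delay algorithm for building concept
lattices, in: \emph{Combinatorial Pattern Matching (CPM 2008)}, Springer, 2008.

\bibitem{FP97}
V.~Froidure and J.-E. Pin, Algorithms for computing finite semigroups, in:
\emph{Foundations of Computational Mathematics}, Springer, 1997, 112--126.

\bibitem{FR94}
K.~Fukuda and V.~Rosta, Combinatorial face enumeration in convex polytopes,
\emph{Comput. Geom.} 4 (1994), 191--198.

\bibitem{GMA95}
R.~Godin, R.~Missaoui, and H.~Alaoui, Incremental concept formation algorithms
based on Galois (concept) lattices, \emph{Comput. Intell.} 11 (1995), 246--267.

\bibitem{KP02}
V.~Kaibel and M.~E. Pfetsch, Computing the face lattice of a polytope from its
vertex-facet incidences, \emph{Comput. Geom.} 23 (2002), 281--290.

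\bibitem{KS22}
J.~Kliem and C.~Stump, A new face iterator for polyhedra and for more general
finite locally branched lattices, \emph{Discrete Comput. Geom.} 67 (2022);
arXiv:1905.01945.

\bibitem{MU04}
K.~Makino and T.~Uno, New algorithms for enumerating all maximal cliques, in:
\emph{Algorithm Theory (SWAT 2004)}, Springer, 2004, 260--272.

\bibitem{NR99}
L.~Nourine and O.~Raynaud, A fast algorithm for building lattices,
\emph{Inform. Process. Lett.} 71 (1999), 199--204.

\bibitem{Str23}
Y.~Strozecki, Enumeration complexity: incremental time, delay and space,
arXiv:2309.17042, 2023.

\bibitem{VM01}
P.~Valtchev and R.~Missaoui, Building concept (Galois) lattices from parts:
generalizing the incremental methods, in: \emph{Conceptual Structures (ICCS
2001)}, Springer, 2001, 290--303.

\bibitem{Zie95}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
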